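\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\W{\mathbb W}
\def\P{\mathscr P}\def\H{\mathscr H}\def\L{\tilde L}
\def\d{\mathrm d}\def\e{\mathrm e}\def\Ent{\mathrm{Ent}}
\def\les{\lesssim}
\allowdisplaybreaks

\title{\bf Regularity of Singular Density Dependent SDEs via Square Roots of Heat Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For density dependent SDEs with locally integrable drift, Wang, Wen and Yang stated theorems on well-posedness, super-continuity, and the relative and R\'enyi entropies. We deduce all three from one pointwise bound on the square roots of heat kernels. The original statements need two changes of hypothesis, and they fail for certain exponents. We prove them for all other exponents, and give counterexamples for the exceptional ones. When $d=1$, the classical entropy-cost inequality is obtained for any decay rate $t^\tau$, $\tau>0$, of the density dependence.
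\end{abstract}

\noindent Keywords: Density dependent SDEs, heat kernel, relative entropy, R\'enyi entropy, Wasserstein distance.

\section{Introduction}

Denote by $\P$ the space of Borel probability measures on $\R^d$, by $\mathscr D$ the set of probability densities with the $L^1$-distance, and by $\ell_\xi$ the density of a random variable $\xi$. For $T\in(0,\infty)$ and an $m$-dimensional Brownian motion $W$, we study
\begin{equation}\label{E}
\d X_t=b_t(X_t,\ell_{X_t}(X_t),\ell_{X_t})\,\d t+\sigma_t(X_t)\,\d W_t,\qquad t\in[0,T],
\end{equation}
with measurable $b:(0,T]\times\R^d\times[0,\infty)\times\mathscr D\to\R^d$ and $\sigma:(0,T]\times\R^d\to\R^{d\otimes m}$.

Existence and uniqueness for such equations are treated in \cite{BR,HRZ,W23}, among others. The dependence on the initial distribution was taken up by Wang, Wen and Yang \cite{WWY}, following work on singular interaction kernels in \cite{HRW}. They estimate
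$$\Ent(\mu|\nu):=\int\log\frac{\d\mu}{\d\nu}\,\d\mu,\qquad \Ent_\alpha(\mu|\nu):=\frac1\alpha\log\int\Big(\frac{\d\mu}{\d\nu}\Big)^\alpha\d\mu,\quad\alpha>0,$$
between time-marginals. Both quantities are infinite unless $\mu\ll\nu$, and $\Ent\le\Ent_\alpha$. The proofs in \cite{WWY}, which are the only ones we know, combine a bootstrap for hyperbounds, a completion by sub-probability measures, maximal functions, Krylov's estimate, the Harnack inequality of \cite{R23} and a refined Khasminskii estimate.

None of these is needed here. We prove that the square root of the heat kernel is Lipschitz continuous in the starting point and in the drift, with a Gaussian weight (Lemma \ref{L1}). This reduces \eqref{E} to a scalar Volterra inequality for the \emph{uniform} distance between two drifts. The entropy bounds then follow from an inequality for real numbers.

Several ingredients are borrowed. As in \cite{WWY}, we start from the kernel bounds of Menozzi, Pesce and Zhang \cite{MPZ} for regular coefficients. Passing kernel bounds through Zvonkin's transform \cite{Zv} is an idea of Zhang and Zhao \cite{ZZ}. The gradient bound for the square root is Glaeser's inequality \cite{G}. Freezing the density, Duhamel's formula and Gronwall arguments appear in \cite{HRZ,W23,WWY}. Controlling entropies by the Hellinger distance is familiar in statistics \cite{WS}.

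We use the norms of \cite{XXZZ,WWY}. With $B(z,1)$ the unit ball centred at $z$, let
$$\|f\|_{\L^k}:=\sup_{z}\|1_{B(z,1)}f\|_k,\qquad \|f\|_{\L^p_q}:=\sup_z\Big(\int_0^T\|1_{B(z,1)}f_t\|_p^q\,\d t\Big)^{1/q},$$
with the usual change for $q=\infty$. A signed measure $\chi$ is identified with its density when $k>1$, while $\|\chi\|_{\L^1}:=\sup_z|\chi|(B(z,1))$. Put
$$\tilde\P_k:=\{\mu\in\P:\|\mu\|_{\L^k}<\infty\},\qquad \mathscr K:=\Big\{(p,q)\in(2,\infty]^2:\frac dp+\frac2q<1\Big\}.$$
The $q$-Wasserstein distance is denoted by $\W_q$.

\begin{defn}
A strong solution of \eqref{E} is a continuous adapted process which has a density at each positive time and satisfies \eqref{E} in integral form. For a weak solution, the filtered space and $W$ may be chosen, and uniqueness refers to the law of the path. We write $P_t^*\mu$ for the law at time $t$ of the solution with initial distribution $\mu$.
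\end{defn}

Sections 2, 3 and 4 prove the counterparts of Theorems 2.1, 3.1 and 4.1 of \cite{WWY}, and Section 5 proves the kernel estimate. Those theorems are not correct exactly as printed. Remarks 2.1 and 3.1 list the changes, and Section 6, which is not used in the proofs, shows that each change is forced.

\section{Well-posedness and super-continuity estimates}

Write $a:=\sigma\sigma^*$ and $b_t(x,r,\rho)=b^{(1)}_t(x)+b^{(0)}_t(x,r,\rho)$. Let $\psi_{s,t}$ be the flow of the ODE with drift $b^{(1)}$.

\begin{enumerate}
\item[{\bf(H)}] \emph{There are $K>0$, $\varepsilon\in(0,1)$, $\tau\ge0$, $k\in[1,\infty]$, and finitely many $(p_i,q_i)\in\mathscr K$ and measurable $f^{(i)}\ge0$, such that for all values of the arguments,}
\begin{gather}
\|a\|_\infty+\|a^{-1}\|_\infty+|b^{(1)}_t(0)|+\|\nabla b^{(1)}_t\|_\infty\le K,\quad \|a_t(x)-a_t(y)\|\le K|x-y|^\varepsilon,\label{H1}\\
|b^{(0)}_t(x,r,\rho)|\le F_t(x):=\sum_if^{(i)}_t(x),\quad \sup_z\Big\|\,\|1_{B(\psi_{0,t}(z),1)}f_t^{(i)}\|_{p_i}\Big\|_{L^{q_i}(\d t)}<\infty,\label{H2}\\
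|b_t(x,r,\rho)-b_t(x,r',\rho')|\le Kt^\tau\big(|r-r'|+t^{-\frac d{2k}}\|\rho-\rho'\|_{\L^k}\big).\label{H3}
\end{gather}
\end{enumerate}

Throughout, $p\in[1,k]\cap[1,\infty)$ is such that
$$\theta:=\frac12+\tau-\frac d{2p}>0.$$
Let $\beta:=2$ if $\frac d{2p}<\tau<\frac{d-1}2$, and $\beta:=1/\theta$ otherwise. For $\mu,\nu\in\tilde\P_p$, $q\in[1,\infty)$ and a constant $c$, set
$$E_t:=\exp\Big[c+c\big(t^\theta(\|\mu\|_{\L^p}\wedge\|\nu\|_{\L^p})\big)^\beta\Big],\qquad \frac1{p(q)}:=\frac1q+\frac{q-1}{pq}.$$

\begin{thm}\label{T1}
Assume {\bf(H)}. Each assertion below holds for some $c>0$, all $t\in(0,T]$ and all $\mu,\nu\in\tilde\P_p$.
\begin{enumerate}
\item[$(1)$] Equation \eqref{E} has a unique weak solution with initial distribution $\mu$, and
$$\|P_t^*\mu\|_{\L^n}\le c\,t^{-\frac d2(\frac1p-\frac1n)}\|\mu\|_{\L^p},\qquad n\in[p,\infty].$$
If $\|\nabla\sigma\|$ is bounded by a finite sum of functions from spaces $\L^{p'}_{q'}$ with $(p',q')\in\mathscr K$, there is a unique strong solution for every initial value with law $\mu$.
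\item[$(2)$] $\displaystyle\|P_t^*\mu-P_t^*\nu\|_{\L^k}\le E_t\,t^{-\frac d2(\frac1p-\frac1k)}\|\mu-\nu\|_{\L^p}.$
\item[$(3)$] If $d/p(q)<1+2\tau$, then
$$\|P_t^*\mu-P_t^*\nu\|_{\L^k}\le E_t\,t^{-\frac12-\frac d2(\frac1{p(q)}-\frac1k)}\big(\|\mu\|_{\L^p}+\|\nu\|_{\L^p}\big)^{1-\frac1q}\W_q(\mu,\nu).$$
\end{enumerate}
When $d<1+2\tau$, for instance when $d=1$ and $\tau>0$, one may take $p=q=1$. Then $\tilde\P_p=\P$, and $E_t$ is bounded by a constant.
\end{thm}

\paragraph{Remark 2.1.}
Our $p$ is the exponent $p'$ of \cite[Theorem 2.1]{WWY}. One exponent suffices, because $\tilde\P_p$ decreases in $p$. Their assumption (A) corresponds to $\tau=0$, with the term printed as $\|b_0^{(1)}\|_\infty$ read as $\sup_t|b^{(1)}_t(0)|$. We do not need their restrictions $k>d$, $p>d$ and $p'>dk/(d+k)$. The other differences are corrections.
\begin{enumerate}
\item[(a)] Strong uniqueness needs a condition on $\nabla\sigma$, and not only on $\nabla a$ (Example \ref{X1}).
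\item[(b)] The balls in \eqref{H2} move with the flow. This is equivalent to their condition $f^{(i)}\in\L^{p_i}_{q_i}$ when $b^{(1)}$ is bounded or $q_i=\infty$, and it holds whenever $\int_0^T\|f^{(i)}_t\|_{\L^{p_i}}^{q_i}\d t<\infty$. With fixed balls and unbounded $b^{(1)}$, the bound in (1) is false (Example \ref{X2}).
\item[(c)] Their range of $q$ includes cases with $d/p(q)\ge1+2\tau$, such as $d=q=1$, $\tau=0$, $k=p=2$, $q_i>4$. In all such cases (3) is false (Example \ref{X3}).
\item[(d)] Their exponential factor is $E_t$ with $\beta=1/\theta$ in all cases. For $\frac d{2p}<\tau<\frac{d-1}2$, no exponent below $2$ is possible (Example \ref{X4}).
\end{enumerate}

We write $f\les g$ if $f\le Cg$ for a constant $C$ depending only on the data in {\bf(H)} and the exponents. Let $\H$ be the set of measurable vector fields $h$ on $(0,T]\times\R^d$ with $|h|\le F$. For $h\in\H$, consider
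\begin{equation}\label{Eh}
\d X_t=(b^{(1)}_t+h_t)(X_t)\,\d t+\sigma_t(X_t)\,\d W_t.
\end{equation}
The maps $\psi_{s,t}$ and their inverses are $\e^{KT}$-Lipschitz. Define
$$G^\kappa_{s,t}(x,y):=(t-s)^{-\frac d2}\exp\Big[-\frac{\kappa|\psi_{s,t}(x)-y|^2}{t-s}\Big],\qquad G^\kappa_t:=G^\kappa_{0,t}.$$
The following lemma is proved in Section 5.

\begin{lem}\label{L1}
Assume \eqref{H1} and \eqref{H2}. For every $h\in\H$, \eqref{Eh} is weakly well-posed and has a transition density $\Gamma^h_t(x,y)$ from time $0$, continuous in $(x,y)$. There is $\kappa\in(0,1)$, independent of $h$, such that
\begin{equation}\label{GB}
G_t^{1/\kappa}\les\Gamma^h_t\les G^\kappa_t .
\end{equation}
If $h,h'\in\H$ satisfy $|h_s-h'_s|\le\delta(s)$ for $s\le t$, and $D_t:=\int_0^t\frac{\delta(s)}{\sqrt{t-s}}\,\d s$, then
\begin{equation}\label{SQ}
\Big|\sqrt{\Gamma^h_t(x,y)}-\sqrt{\Gamma^{h'}_t(x',y)}\Big|^2\les\Big(\frac{|x-x'|^2}t+D_t^2\Big)\big(G_t^\kappa(x,y)+G_t^\kappa(x',y)\big).
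\end{equation}
\end{lem}

Together, \eqref{GB} and \eqref{SQ} give
\begin{equation}\label{LP}
|\Gamma^h_t(x,y)-\Gamma^{h'}_t(x',y)|\les\Big(\frac{|x-x'|}{\sqrt t}+D_t\Big)\big(G_t^\kappa(x,y)+G_t^\kappa(x',y)\big).
\end{equation}
For $\mu\in\P$ and a finite measure $\chi$, let
$$\rho^{h,\mu}_t:=\int\Gamma^h_t(x,\cdot)\,\mu(\d x),\qquad G_t\chi:=\int G^\kappa_t(x,\cdot)\,\chi(\d x).$$
The function $G_t\chi$ is the convolution of a Gaussian with the image of $\chi$ under $\psi_{0,t}$, and this image has $\L^n$-norms comparable to those of $\chi$. Split the Gaussian over unit cubes and apply Young's inequality to each piece. This gives
\begin{equation}\label{Y}
\|G_t\chi\|_{\L^{n'}}\les t^{-\frac d2(\frac1n-\frac1{n'})}\|\chi\|_{\L^n},\qquad 1\le n\le n'\le\infty.
\end{equation}
We measure differences of densities in the norm
$$N_t(f):=t^\tau\big(\sup|f|+t^{-\frac d{2k}}\|f\|_{\L^k}\big).$$
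By \eqref{H3} and \eqref{Y},
\begin{gather}
\sup_x|b_t(x,\rho(x),\rho)-b_t(x,\rho'(x),\rho')|\le KN_t(\rho-\rho'),\label{N1}\\
N_t(G_t\chi)\les t^{\tau-\frac d{2n}}\|\chi\|_{\L^n},\qquad n\in[1,k].\label{N2}
\end{gather}

\begin{lem}\label{L2}
For each $\gamma<1$ there is $c_0>0$ with the following property. Given $t_1\in(0,T]$ and $\mu\in\tilde\P_p$, put
$$\lambda:=c_0t_1^{-1}\big(t_1^\theta\|\mu\|_{\L^p}\big)^\beta,\qquad w(t):=t^{-\gamma}\e^{\lambda t}.$$
If $h,h'\in\H$ and $|h_t-h'_t|\le K\Delta w(t)$ on $(0,t_1]$ for a constant $\Delta$, then
$$N_t(\rho^{h,\mu}_t-\rho^{h',\mu}_t)\le\tfrac12\Delta w(t),\qquad t\in(0,t_1].$$
\end{lem}

\begin{proof}
Splitting the integral at $t/2$ shows that
$$\int_0^t\frac{w(s)}{\sqrt{t-s}}\,\d s\les\frac{\sqrt t\,w(t)}{\sqrt{1+\lambda t}}.$$
Let $M:=\|\mu\|_{\L^p}$. Use \eqref{LP} with $x=x'$, and then \eqref{N2} with $n=p$ and with $n=1$. For some constant $C$, we obtain
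$$N_t(\rho^{h,\mu}_t-\rho^{h',\mu}_t)\le\frac{z(t)}{2\sqrt{1+\lambda t}}\,\Delta w(t),\qquad z(t):=C\min\big\{t^\theta M,\ t^{\tau-\frac{d-1}2}\big\}.$$
It remains to check that $z(t)^2\le1+\lambda t$. We may assume $z(t)>1$, so that $t^\theta M>1/C$. Then $z(t)^2\les(t^\theta M)^\beta$. This is clear if $\beta\ge2$. If $\beta<2$, then $\tau\ge\frac{d-1}2$, so $z$ is bounded and it holds again. Finally, $\beta\theta\ge1$ gives $(t^\theta M)^\beta\le(t_1^\theta M)^\beta t/t_1$. So any large $c_0$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) We look for a fixed point among drifts. Define $\Phi:\H\to\H$ by
$$(\Phi h)_t(x):=b^{(0)}_t\big(x,\rho^{h,\mu}_t(x),\rho^{h,\mu}_t\big).$$
Take $t_1=T$ and $\gamma=\frac d{2p}-\tau<\frac12$ in Lemma \ref{L2}, and let $\|h\|_w:=\sup_{t,x}|h_t(x)|/w(t)$. For all $h,h'\in\H$,
$$\|\Phi h-\Phi h'\|_w<\infty,\qquad \|\Phi h-\Phi h'\|_w\le\tfrac12\|h-h'\|_w.$$
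The first bound follows from \eqref{GB}, \eqref{N1} and \eqref{N2}, and the second from \eqref{N1} and Lemma \ref{L2}. As $\H$ is closed under pointwise limits, $\Phi$ has a unique fixed point $h^\mu$. The solution of \eqref{Eh} with $h=h^\mu$ solves \eqref{E}.

Conversely, a solution $X$ of \eqref{E} with initial law $\mu$ solves \eqref{Eh} with $h_t(x):=b^{(0)}_t(x,\ell_{X_t}(x),\ell_{X_t})$. Hence $\ell_{X_t}=\rho_t^{h,\mu}$ a.e., and so $h_t=(\Phi h)_t$ a.e. Therefore $X$ also solves \eqref{Eh} with drift $\Phi h$. Thus $\Phi(\Phi h)=\Phi h$, that is, $\Phi h=h^\mu$. This proves weak uniqueness. The norm bound follows from \eqref{GB} and \eqref{Y}.

For strong solutions we quote the same linear result as \cite{WWY}. An SDE is strongly well-posed if $a$ is as in \eqref{H1} and both $\|\nabla\sigma\|$ and the drift are bounded by finite sums of functions from spaces $\L^{p'}_{q'}$, $(p',q')\in\mathscr K$; see \cite[Proposition 5.1]{HRW}, and \cite[Theorem 1.1]{XXZZ} for a single term. This applies to \eqref{Eh} with the drift cut off outside any ball. So \eqref{Eh} has pathwise uniqueness, and the Yamada--Watanabe theorem completes the proof of (1).

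(2) and (3). Corresponding to the two assertions, let $(A,\gamma)$ be
\begin{equation}\label{AG}
\Big(\|\mu-\nu\|_{\L^p},\ \frac d{2p}-\tau\Big)\quad\text{or}\quad\Big(\big(\|\mu\|_{\L^p}+\|\nu\|_{\L^p}\big)^{1-\frac1q}\W_q(\mu,\nu),\ \frac12+\frac d{2p(q)}-\tau\Big).
\end{equation}
In both cases $\frac d{2p}-\tau\le\gamma<1$. We claim that
\begin{equation}\label{IN}
N_t(\rho^{h,\mu}_t-\rho^{h,\nu}_t)\les At^{-\gamma},\qquad h\in\H.
\end{equation}
In the first case this follows from $|\rho^{h,\mu}_t-\rho^{h,\nu}_t|\les G_t|\mu-\nu|$ and \eqref{N2}. In the second case, let $\pi$ be a $\W_q$-optimal coupling, and let $g\mu$ and $g'\nu$ be the marginals of $|x-x'|\,\pi(\d x,\d x')$. By \eqref{LP},
$$|\rho^{h,\mu}_t-\rho^{h,\nu}_t|\les t^{-\frac12}G_t(g\mu+g'\nu).$$
H\"older's and Jensen's inequalities give
$$\|g\mu\|_{\L^{p(q)}}\le\|g\|_{L^q(\mu)}\|\mu\|_{\L^p}^{1-\frac1q}\le\W_q(\mu,\nu)\|\mu\|_{\L^p}^{1-\frac1q},$$
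and likewise for $g'\nu$. So \eqref{IN} follows from \eqref{N2} with $n=p(q)$.

Now assume $\|\mu\|_{\L^p}\le\|\nu\|_{\L^p}$, fix $t_1$, and take $w$ from Lemma \ref{L2}. By (1),
$$\Delta:=\sup_{t\le t_1}N_t\big(\rho_t^{h^\mu,\mu}-\rho_t^{h^\nu,\nu}\big)/w(t)<\infty,$$
and \eqref{N1} gives $|h^\mu_t-h^\nu_t|\le K\Delta w(t)$. Insert $\rho_t^{h^\nu,\mu}$ and apply Lemma \ref{L2} and \eqref{IN}. This yields $\Delta\le\frac12\Delta+CA$. Evaluating at $t_1$, which is arbitrary, we obtain
\begin{equation}\label{ST}
K^{-1}\sup|h^\mu_t-h^\nu_t|\le N_t(P_t^*\mu-P_t^*\nu)\le E_tAt^{-\gamma},\qquad t\in(0,T].
\end{equation}
This contains (2) and (3).
\end{proof}

\section{Estimates on the relative entropy}

\begin{thm}\label{T2}
Assume {\bf(H)}. Each assertion below holds for some $c>0$, all $t\in(0,T]$ and all $\mu,\nu\in\tilde\P_p$.
\begin{enumerate}
\item[$(1)$] $\displaystyle\Ent(P_t^*\mu|P_t^*\nu)\le\frac ct\W_2(\mu,\nu)^2+E_t\,t^{2\theta}\|\mu-\nu\|_{\L^p}^2.$
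\item[$(2)$] If $d/p(q)<1+2\tau$, then
$$\Ent(P_t^*\mu|P_t^*\nu)\le\frac ct\W_2(\mu,\nu)^2+E_t\,t^{2\tau-\frac d{p(q)}}\big(\|\mu\|_{\L^p}+\|\nu\|_{\L^p}\big)^{2-\frac2q}\W_q(\mu,\nu)^2.$$
\item[$(3)$] If $d<1+2\tau$, then for all $\mu,\nu\in\P$,
$$\Ent(P_t^*\mu|P_t^*\nu)\le\frac ct\W_2(\mu,\nu)^2.$$
\end{enumerate}
\end{thm}

\paragraph{Remark 3.1.}
Assertion (1) gives \cite[Theorem 3.1(1)]{WWY}, subject to Remark 2.1(d). The bound in \cite[Theorem 3.1(2)]{WWY} is $\frac ct\W_2^2+E_t\W_q^2$ with $\beta=1/\theta$, stated for $p>\frac d{2\tau}$. If $d<1+2\tau$, it follows from (3). If $d\ge1+2\tau$, it is false (Examples \ref{X3} and \ref{X4}), and (2) replaces it. For $d=1$, assertion (3) weakens their condition $\tau>\frac12$ to $\tau>0$.

\begin{lem}\label{L3}
In the setting of Lemma \ref{L1}, let $\alpha:=\kappa^2/4$. Then
$$\Ent_\alpha\big(\Gamma^h_t(x,\cdot)\,\big|\,\Gamma^{h'}_t(x',\cdot)\big)\les\frac{|x-x'|^2}t+D_t^2.$$
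\end{lem}

\begin{proof}
There is a constant $C$ such that
$$u^{1+\alpha}-1-(1+\alpha)(u-1)\le C(\sqrt u-1)^2(1+u^\alpha),\qquad u\ge0,$$
because the ratio of the two sides has finite limits at $1$ and at $\infty$. Write $\Gamma,\Gamma'$ for the two densities, and take $u=\Gamma/\Gamma'$. By \eqref{GB},
$$u(y)^\alpha\les\exp\Big[\frac{\kappa|\psi_{0,t}(x')-y|^2}{4t}\Big]\le\exp\Big[\frac{\kappa|\psi_{0,t}(x)-y|^2}{2t}+\frac{C|x-x'|^2}t\Big].$$
Since $\int(u-1)\Gamma'\,\d y=0$, \eqref{SQ} gives
$$\int u^{1+\alpha}\Gamma'\,\d y-1\les\int\big(\sqrt\Gamma-\sqrt{\Gamma'}\big)^2(1+u^\alpha)\,\d y\les\Big(\frac{|x-x'|^2}t+D_t^2\Big)\e^{C|x-x'|^2/t}.$$
Now use $\log(1+r\e^s)\le r+s$ for $r,s\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $h=h^\mu$, $h'=h^\nu$, and $(A,\gamma)$ from \eqref{AG}. By \eqref{ST}, we may choose $\delta(s)=KE_tAs^{-\gamma}$ for $s\le t$. After enlarging the constant in $E_t$,
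\begin{equation}\label{D}
D_t^2\le E_tA^2t^{1-2\gamma}.
\end{equation}
For any coupling $\pi$ of $\mu$ and $\nu$, the joint convexity of $\Ent$ and Lemma \ref{L3} give
\begin{align*}
\Ent(P_t^*\mu|P_t^*\nu)&\le\int\Ent\big(\Gamma^h_t(x,\cdot)\,|\,\Gamma^{h'}_t(x',\cdot)\big)\,\pi(\d x,\d x')\\
&\les\frac1t\int|x-x'|^2\,\pi(\d x,\d x')+D_t^2.
\end{align*}
This proves (1) and (2). If $d<1+2\tau$, take $p=q=1$. Then \eqref{D} becomes $D_t^2\les t^{2\tau-d}\W_1(\mu,\nu)^2\les\W_2(\mu,\nu)^2/t$, which proves (3).
\end{proof}

\section{Estimates on the R\'enyi entropy}

Following \cite{WWY}, let $\W_{c,\e}(\mu,\nu):=\inf_\pi\log\int\e^{c|x-x'|^2}\pi(\d x,\d x')$, where $\pi$ runs over the couplings of $\mu$ and $\nu$.

\begin{thm}\label{T3}
Assume {\bf(H)}. There is $\alpha>0$ such that all three assertions of Theorem \ref{T2} hold with $\Ent_\alpha$ in place of $\Ent$, and $\frac1\alpha\W_{c/t,\e}(\mu,\nu)$ in place of $\frac ct\W_2(\mu,\nu)^2$.
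\end{thm}

This gives \cite[Theorem 4.1]{WWY}, subject to the corrections in Remarks 2.1 and 3.1, and without the additional terms $\|\mu-\nu\|^r_{\L^p}$ and $\W_q(\mu,\nu)^r$ that appear there.

\begin{proof}
The function $(u,v)\mapsto u^{1+\alpha}v^{-\alpha}$ is jointly convex. So Lemma \ref{L3} gives, for every coupling $\pi$,
$$\exp\big[\alpha\,\Ent_\alpha(P_t^*\mu|P_t^*\nu)\big]\le\e^{cD_t^2}\int\e^{c|x-x'|^2/t}\,\pi(\d x,\d x').$$
With \eqref{D}, this proves (1) and (2). For (3), use $D_t^2\les\W_2(\mu,\nu)^2/t$ and the inequalities $c\W_2^2\le\W_{c,\e}$ and $n\W_{c,\e}\le\W_{nc,\e}$ for $n\ge1$. Both follow from Jensen's inequality.
\end{proof}

\section{Square root estimate for heat kernels}

In this section $\kappa>0$ may decrease from line to line. Call a pair $(a,B)$ \emph{regular} if it satisfies \eqref{H1} with $B$ in place of $b^{(1)}$, for some $K$ and $\varepsilon$. We use two known facts about regular pairs.

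\begin{enumerate}
\item[(F1)] \cite[Theorem 1.2, Remark 1.3]{MPZ} The SDE with drift $B$ and diffusion matrix $a$ is weakly well-posed. Its transition density $\Gamma_{s,t}(x,y)$ is continuous in $(x,y)$ and twice differentiable in $x$. With $G^\kappa$ built from the flow of $B$,
\begin{equation}\label{MPZ}
G^{1/\kappa}_{s,t}\les\Gamma_{s,t},\qquad |\nabla^j_x\Gamma_{s,t}|\les(t-s)^{-\frac j2}G^\kappa_{s,t},\quad j=0,1,2.
\end{equation}
The constants depend only on $d,T,K,\varepsilon$. (Apply the reference to $\sqrt a$. The martingale problem involves only $a$ and $B$.)
\item[(F2)] \cite{KP} For $\lambda\ge0$, $f\in C_c^\infty(\R^d)$ and $g\in C_c^\infty(\R^{1+d})$, the problem
$$\big(\partial_s+\tfrac12{\rm tr}(a_s\nabla^2)+B_s\cdot\nabla-\lambda\big)v_s=-g_s,\qquad v_t=f,$$
has a solution on $[0,t]$ which is absolutely continuous in $s$, with $v,\nabla v,\nabla^2v$ bounded and continuous.
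\end{enumerate}

Let $\d Z_s=(B_s(Z_s)+\zeta_s)\,\d s+\sigma_s(Z_s)\,\d W_s$, where $\sigma\sigma^*=a$ and $\zeta$ is adapted and a.s.\ integrable. It\^o's formula gives
\begin{equation}\label{ITO}
\d v_s(Z_s)=(\lambda v_s-g_s)(Z_s)\,\d s+\nabla v_s(Z_s)\big(\zeta_s\,\d s+\sigma_s(Z_s)\,\d W_s\big).
\end{equation}
In particular, $v_s=\e^{-\lambda(t-s)}P_{s,t}f+\int_s^t\e^{-\lambda(r-s)}P_{s,r}g_r\,\d r$, where $P_{s,t}$ is the operator with kernel $\Gamma_{s,t}$.

\begin{proof}[Proof of Lemma \ref{L1}]
(a) \emph{Glaeser's inequality.} For a regular pair we claim that
\begin{equation}\label{GL}
|\nabla_x\Gamma_{s,t}|^2\les(t-s)^{-1}\,\Gamma_{s,t}\,G^\kappa_{s,t}.
\end{equation}
Fix $x,y$, and let $M:=CG^{\kappa/2}_{s,t}(x,y)$. If $C$ is large, \eqref{MPZ} gives $\Gamma_{s,t}(x,y)\le M$, and $\|\nabla^2\Gamma_{s,t}(\cdot,y)\|\le2M/(t-s)$ on the ball of radius $\sqrt{t-s}$ around $x$. Taylor's formula in the direction $-\nabla_x\Gamma_{s,t}$ yields
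$$0\le\Gamma_{s,t}(x,y)-r|\nabla_x\Gamma_{s,t}(x,y)|+\frac{Mr^2}{t-s},\qquad 0\le r\le\sqrt{t-s}.$$
The choice $r^2=(t-s)\Gamma_{s,t}(x,y)/M$ proves \eqref{GL}.

(b) \emph{Integrability of $F$.} Fix $\eta>0$ with $4\eta<\min_i(1-\frac d{p_i}-\frac2{q_i})$. Given $(s,x)$, put $z:=\psi_{0,s}^{-1}(x)$. Let $j$ range over a sufficiently fine lattice. For every $r$, the balls $B_j(r):=B(\psi_{0,r}(z+j),1)$ cover $\R^d$, and $|y-\psi_{s,r}(x)|\ge\e^{-KT}|j|-1$ on $B_j(r)$. H\"older's inequality gives
$$\int G^\kappa_{s,r}(x,y)f^{(i)}_r(y)^2\,\d y\les(r-s)^{-\frac d{p_i}}\sum_j\e^{-|j|^2/C}\|1_{B_j(r)}f^{(i)}_r\|_{p_i}^2.$$
Apply H\"older's inequality in time with \eqref{H2}, and then the Cauchy--Schwarz inequality. For each $\kappa>0$, uniformly in $(s,x)$, we obtain
\begin{equation}\label{KA}
\int_s^T\!\!\int\frac{G^\kappa_{s,r}(x,y)F_r(y)^2}{(r-s)^{4\eta}}\,\d y\,\d r\les1,\qquad \int_s^T\!\!\int\frac{G^\kappa_{s,r}(x,y)F_r(y)}{(r-s)^{\frac12+\eta}}\,\d y\,\d r\les1.
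\end{equation}
Let $\bar X$ and $\bar P_{s,t}$ be the diffusion and semigroup of $(a,b^{(1)})$. By the first bound and the classical Khasminskii lemma \cite{K}, $\int_0^TF_r(\bar X_r)^2\,\d r$ has all exponential moments. So Girsanov's theorem gives a weak solution of \eqref{Eh}.

(c) \emph{Zvonkin's transform.} For $|g|\le F$ and $\lambda\ge1$, let
$$(Ug)_s:=\int_s^T\e^{-\lambda(r-s)}\bar P_{s,r}g_r\,\d r.$$
By \eqref{MPZ} and \eqref{KA}, $\|Ug\|_\infty+\|\nabla Ug\|_\infty\les\lambda^{-\eta}$. Interpolating between $j=1$ and $j=2$ in \eqref{MPZ} gives, for the kernel $\bar\Gamma$ of $\bar P$,
$$|\nabla\bar\Gamma_{s,r}(x,y)-\nabla\bar\Gamma_{s,r}(x',y)|\les\frac{|x-x'|^{2\eta}}{(r-s)^{\frac12+\eta}}\big(G^\kappa_{s,r}(x,y)+G^\kappa_{s,r}(x',y)\big).$$
So $\nabla Ug$ is uniformly $2\eta$-H\"older in $x$. Fix a large $\lambda$, independent of $h\in\H$. The contraction principle then gives a vector field $u$ with
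$$u=Ug,\qquad g:=h+(h\cdot\nabla)u,\qquad \|u\|_\infty+\|\nabla u\|_\infty\le\tfrac12.$$
Since $u_s=\e^{-\lambda(t-s)}\bar P_{s,t}u_t+\int_s^t\e^{-\lambda(r-s)}\bar P_{s,r}g_r\,\d r$ and $u_t$ is Lipschitz, \eqref{MPZ} and \eqref{KA} also give
\begin{equation}\label{TR}
|u_t(\psi_{s,t}(x))-u_s(x)|\les\sqrt{t-s}.
\end{equation}

Formula \eqref{ITO} with $B=b^{(1)}$ holds for $v=Ug$ when $g\in C_c^\infty$. If $g_n\to g$ boundedly and pointwise, then $Ug_n$ and $\nabla Ug_n$ converge in the same sense, so each term of \eqref{ITO} converges in probability. Hence \eqref{ITO} holds for all bounded Borel $g$. By truncation and \eqref{KA}, it holds for the present $g$ whenever $\int|h_r(Z_r)|\,\d r<\infty$ a.s.

Let $\Theta_r(x):=x+u_r(x)$ and $Y_r:=\Theta_r(Z_r)$. We obtain
\begin{equation}\label{ZV}
\d Y_r=\tilde B_r(Y_r)\,\d r+\nabla\Theta_r(Z_r)\big\{(\zeta_r-h_r(Z_r))\,\d r+\sigma_r(Z_r)\,\d W_r\big\},
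\end{equation}
where $\tilde B:=(b^{(1)}+\lambda u)\circ\Theta^{-1}$. With $\tilde a:=(\nabla\Theta\,a\,\nabla\Theta^*)\circ\Theta^{-1}$, the pair $(\tilde a,\tilde B)$ is regular, uniformly in $h$. Let $\tilde\Gamma$ and $\tilde\psi$ be its kernel and flow. If $Z$ solves \eqref{Eh}, then $\zeta_r=h_r(Z_r)$, so $Y$ is the diffusion of this pair. Thus \eqref{Eh} has weak uniqueness, and its transition density is
$$\Gamma^h_{s,t}(x,y)=\tilde\Gamma_{s,t}(\Theta_s(x),\Theta_t(y))\det\nabla\Theta_t(y).$$

By \eqref{TR}, the curve $z_r:=\Theta_r(\psi_{s,r}(x))$ satisfies $|z_t-z_s-\int_s^t\tilde B_r(z_r)\,\d r|\les\sqrt{t-s}$. Gronwall's lemma yields
$$|\tilde\psi_{s,t}(\Theta_s(x))-\Theta_t(\psi_{s,t}(x))|\les\sqrt{t-s}.$$
Since $\Theta_t$ is bi-Lipschitz, the bounds \eqref{MPZ} and \eqref{GL} for $\tilde\Gamma$ become
\begin{equation}\label{GH}
G^{1/\kappa}_{s,t}\les\Gamma^h_{s,t}\les G^\kappa_{s,t},\qquad |\nabla_x\Gamma^h_{s,t}|^2\les(t-s)^{-1}\Gamma^h_{s,t}G^\kappa_{s,t},
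\end{equation}
where $G^\kappa$ is built from $\psi$. This proves \eqref{GB}.

It also proves \eqref{SQ} for $h=h'$. If $|x-x'|\le\sqrt t$, integrate the bound for $\nabla_x\sqrt{\Gamma^h_t}$ along the segment from $x$ to $x'$. Otherwise, use the upper bound for $\Gamma^h_t$.

(d) \emph{Change of drift.} By the triangle inequality, it remains to prove \eqref{SQ} for $x=x'$ and $D_t<\infty$. Let $Z$ solve \eqref{Eh} with drift $h'$ and $Z_0=x$. By \eqref{KA} and \eqref{GH}, $\int F_r(Z_r)\,\d r<\infty$ a.s., so \eqref{ZV} holds with $\zeta_r=h'_r(Z_r)$.

Apply \eqref{ITO} to $Y$ and the pair $(\tilde a,\tilde B)$, with $\lambda=0$ and $g=0$, and take expectations. The functions $f\circ\Theta_t$, $f\in C_c^\infty$, determine measures. So for each $r\in(0,t]$ and a.e.\ $y$, the density
$$Q_r(y):=\int\Gamma^{h'}_{0,r}(x,z)\Gamma^h_{r,t}(z,y)\,\d z\quad(r<t),\qquad Q_t(y):=\Gamma^{h'}_t(x,y),$$
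satisfies Duhamel's formula
$$Q_r(y)=\Gamma^h_t(x,y)+\int_0^r\!\!\int\Gamma^{h'}_{0,s}(x,z)\,(h'_s-h_s)(z)\cdot\nabla_z\Gamma^h_{s,t}(z,y)\,\d z\,\d s.$$
By \eqref{GH} and the Cauchy--Schwarz inequality, the inner integral is bounded by a constant times
$$\frac{\delta(s)}{\sqrt{t-s}}\sqrt{Q_s(y)}\Big(\int G^\kappa_{0,s}(x,z)G^\kappa_{s,t}(z,y)\,\d z\Big)^{\frac12}\les\frac{\delta(s)}{\sqrt{t-s}}\sqrt{Q_s(y)\,G^{\kappa'}_t(x,y)}$$
for some $\kappa'>0$. The last step is a Gaussian convolution, after the substitution $z\mapsto\psi_{s,t}(z)$.

By Fubini's theorem, for a.e.\ $y$ Duhamel's formula holds for $r=t$ and for a.e.\ $r$. Its right-hand side is therefore a nonnegative absolutely continuous function $\hat Q_r$ with
$$|\partial_r\hat Q_r|\les\frac{\delta(r)}{\sqrt{t-r}}\sqrt{\hat Q_r\,G^{\kappa'}_t(x,y)}.$$
Integrate the derivative of $(\hat Q_r+\epsilon)^{1/2}$ over $[0,t]$ and let $\epsilon\downarrow0$. This gives
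$$\Big|\sqrt{\Gamma^{h'}_t(x,y)}-\sqrt{\Gamma^h_t(x,y)}\Big|\les D_t\sqrt{G^{\kappa'}_t(x,y)}.$$
By continuity, this holds for every $y$.
\end{proof}

\section{Counterexamples}

Each example satisfies assumption (A) of \cite{WWY}, with $T=1$.

\begin{exa}[Tanaka]\label{X1}
Let $d=m=1$, $b=0$ and $\sigma=1_{[0,\infty)}-1_{(-\infty,0)}$, so that $a\equiv1$. Let $X_0$ be uniform on $[0,1]$. Changing the sign of a solution after its first zero produces a second solution. So pathwise uniqueness fails.
\end{exa}

\begin{exa}\label{X2}
Let $d=1$, $\sigma=1$, $b^{(1)}_t(x)=x$ and
$$b^{(0)}_t(x)=-\sum_{n\ge1}n\,{\rm sgn}(x-10^n\e^t)\,1_{\{|x-10^n\e^t|\le1\}}.$$
A fixed unit ball meets the support of the $n$-th term for a time at most $4\cdot10^{-n}$. So $b^{(0)}\in\L^\infty_q$ for every $q<\infty$.

Let $\mu_n$ be uniform on $10^n+[-\frac12,\frac12]$. Until $|X_t-10^n\e^t|$ reaches $1$, it is dominated by a reflected Brownian motion with drift $1-n$. Hence $X_1-10^n\e\to0$ in probability as $n\to\infty$. Thus $\|P_1^*\mu_n\|_{\L^r}\to\infty$ for every $r>1$, although $\|\mu_n\|_{\L^p}=1$.
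\end{exa}

In the last two examples $\sigma=I$, $b^{(1)}=0$ and $|b|\le1$. Condition \eqref{H3} holds for every $k$, because $|\varphi(x)|\les\e^{-|x|^2/(Ct)}$ implies
\begin{equation}\label{TF}
|\rho(\varphi)-\rho'(\varphi)|\les t^{\frac d2-\frac d{2k}}\|\rho-\rho'\|_{\L^k},\qquad \rho(\varphi):=\int\varphi\rho\,\d x.
\end{equation}
We write $\mathcal N(z,\epsilon)$ for the Gaussian law with mean $z$ and covariance $\epsilon I$, and $e_1$ for the first unit vector. The shift $\eta>0$ is always chosen last, and is sufficiently small.

\begin{exa}\label{X3}
Let $\varphi_t(x):=t^{-1/2}x_1\e^{-|x|^2/(2t)}$ and $b_t(\rho):=\min\{1,t^{\tau-d/2}\rho(\varphi_t)^+\}e_1$. Take finite mixtures
$$\mu=\sum_jw_j\mathcal N(0,\epsilon_j),\qquad\nu=\sum_jw_j\mathcal N(\eta u_je_1,\epsilon_j),\qquad u_j\ge0,\ \epsilon_j\le1.$$
By symmetry, $P_t^*\mu$ is the heat flow of $\mu$. The law $P_t^*\nu$ is the heat flow of $\nu$ translated by $y_te_1$, where $y_0=0$ and a Gaussian integration gives
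$$\dot y_t=1\wedge\sum_j\frac{t^{\tau+\frac12}w_j(\eta u_j+y_t)}{(2t+\epsilon_j)^{1+\frac d2}}\exp\Big[-\frac{(\eta u_j+y_t)^2}{2(2t+\epsilon_j)}\Big].$$
By Gronwall's lemma, $y_t=O(\eta)$. So, for small $\eta$,
\begin{equation}\label{YT}
\dot y_t\gtrsim t^{\tau-\frac{d+1}2}\sum_{j:\,\epsilon_j\le t}w_j(\eta u_j+y_t).
\end{equation}

(i) Suppose $d/p(q)\ge1+2\tau$. Since $\theta>0$, this forces $p>1$. For $N$ large and $1\le j\le N$, take
$$\epsilon_j=4^{-j},\qquad w_j=N^{-\frac1p}\epsilon_j^{\frac d2(1-\frac1p)},\qquad u_j=w_j^{-\frac1q}.$$
Give the remaining mass to $\epsilon_0=1$, $u_0=0$. The density of $\mu$ is $\les1+N^{-1/p}(|x|+2^{-N})^{-d/p}$. Hence $\|\mu\|_{\L^p}+\|\nu\|_{\L^p}\les1$, while $\W_q(\mu,\nu)\le\eta N^{1/q}$. By \eqref{TF} and \eqref{YT},
$$\|P_1^*\mu-P_1^*\nu\|_{\L^k}\gtrsim P_1^*\nu(\varphi_1)\gtrsim y_1\gtrsim\eta N^{-\frac{q-1}{pq}}\sum_{j=1}^N\int_{\epsilon_j}^1\Big(\frac{\epsilon_j}s\Big)^{\frac d2(1-\frac1{p(q)})}\frac{\d s}s.$$
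The sum is $\gtrsim N$ if $q>1$, and $\gtrsim N^2$ if $q=1$. In both cases the ratio of the left-hand side to $\W_q(\mu,\nu)$ is unbounded in $N$. So the bound in Theorem \ref{T1}(3) fails.

(ii) Suppose $d\ge1+2\tau$, and take $\mu=\mathcal N(0,\epsilon)$, $\nu=\mathcal N(\eta e_1,\epsilon)$. Then $\W_q(\mu,\nu)=\eta$ and $\W_{c,\e}(\mu,\nu)\le c\eta^2$. By \eqref{YT}, there is $c_1>0$ such that $\eta+y_t\ge\eta(t/\epsilon)^{c_1}$ for $t\ge\epsilon$. Thus
$$\Ent(P_t^*\mu|P_t^*\nu)=\frac{(\eta+y_t)^2}{2(\epsilon+t)}\ge\frac{\eta^2}{4t}\Big(\frac t\epsilon\Big)^{2c_1}.$$
So the condition $d<1+2\tau$ in Theorem \ref{T2}(3) is sharp. If $d=1+2\tau$, then $t\|\mu\|_{\L^p}^{1/\theta}\les t/\epsilon$. Fixing a large ratio $t/\epsilon$ and letting $\epsilon\to0$ contradicts Theorems 3.1(2) and 4.1(2) of \cite{WWY}.
\end{exa}

\begin{exa}\label{X4}
Suppose $\frac d{2p}<\tau<\frac{d-1}2$. Fix a large $L$ and a small $\omega>0$. For $\epsilon\in\{L^{-n}:n\ge1\}$, put $Z:=\epsilon^{\tau-\frac{d-1}2}$ and $\xi:=\omega Z/\sqrt\epsilon$. For $t\le2\epsilon$ and $s:=3\epsilon-t$, let
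$$v_t(x):=J_t\sin\Big(\frac{\xi\epsilon x_1}s\Big)\e^{-\frac{|x|^2}{2s}},\qquad J_t:=\Big(\frac\epsilon s\Big)^{\frac d2}\e^{-\frac{\xi^2\epsilon(s-\epsilon)}{2s}}.$$
Then $(\partial_t+\frac12\Delta)v=0$. Let $2c_2$ be the mass of $B(0,1)$ under $\mathcal N(0,3)$. On each time interval $[\epsilon,2\epsilon]$, define
$$b_t(x,\rho):=\frac{\nabla v_t}{|\nabla v_t|}(x)\min\Big\{1,\ \epsilon^{\tau-\frac d2}\frac{\rho(v_t)^+}{J_t},\ \epsilon^{\tau-\frac d2}\big(\rho(1_{\{|\cdot|\le\sqrt\epsilon\}})-c_2\big)^+\Big\},$$
with $0/0:=0$. Let $b_t=0$ at all other times.

Take $\mu=\mathcal N(0,\epsilon)$ and $\nu=\mathcal N(\eta e_1,\epsilon)$ with $\epsilon=L^{-n}$ small. All the functions $v_t$ are odd, so $P_t^*\mu=\mathcal N(0,\epsilon+t)$. For large $L$, the last entry of the minimum vanishes on all earlier intervals. So $P_t^*\nu$ follows the heat flow up to time $\epsilon$.

By Theorem \ref{T1}(2), $P_t^*\nu\to P_t^*\mu$ uniformly on $[\epsilon,2\epsilon]$ as $\eta\to0$. For small $\eta$, the minimum on this interval is therefore its middle entry. Moreover, since $\xi\sqrt\epsilon$ is large, $P_t^*\nu(|\nabla v_t|)\ge c_3\xi J_t$ with $c_3>0$ independent of $\omega$ and $\epsilon$. By It\^o's formula, $S_t:=P_t^*\nu(v_t)$ satisfies
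$$S_\epsilon=v_{-\epsilon}(\eta e_1)\ge\eta\,\e^{-\omega^2Z^2},\qquad \dot S_t\ge c_3\xi\epsilon^{\tau-\frac d2}S_t\quad\text{on }[\epsilon,2\epsilon].$$
With $\omega=c_3/2$, we get $S_{2\epsilon}\ge\eta\,\e^{\omega^2Z^2}$. By \eqref{TF} and Pinsker's inequality,
$$\|P_{2\epsilon}^*\mu-P_{2\epsilon}^*\nu\|_{\L^k}\gtrsim\eta\,\e^{\omega^2Z^2},\qquad \Ent(P_{2\epsilon}^*\mu|P_{2\epsilon}^*\nu)\gtrsim\eta^2\e^{2\omega^2Z^2}.$$
On the other hand, $\epsilon^\theta\|\mu\|_{\L^p}\les Z$, $\W_q(\mu,\nu)=\eta$ and $\|\mu-\nu\|_{\L^p}\les\eta\epsilon^{-C}$. Since $Z$ is a negative power of $\epsilon$, the exponent $\beta=2$ cannot be lowered in Theorems \ref{T1}--\ref{T3}. In particular, it cannot be replaced by $1/\theta<2$.
\end{exa}

\end{document}
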